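# Uniqueness of higher Gaudin Hamiltonians by induction on degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybnikov proved that the Feigin–Frenkel subalgebra of $U(t^{-1}\mathfrak g[t^{-1}])$ and its classical limit are each the centralizer of one quadratic element. He deduced that the invariant quantization is unique. We give a short direct proof. If a polynomial Poisson-commutes with the quadratic element, then so do the coefficients of its gradient in the last variable, and Euler's formula completes an induction on degree. The same induction shows that, for simple $\mathfrak g$, any non-scalar element of the subalgebra can replace the quadratic one.

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra of rank $l$, with adjoint group $G$. We identify $\mathfrak g$ with $\mathfrak g^*$ by the Killing form $\langle\, ,\rangle$. By Chevalley's theorem, $S(\mathfrak g)^{\mathfrak g}$ is freely generated by homogeneous polynomials $\Phi_1,\dots,\Phi_l$. We take $\Phi_1(x)=\langle x,x\rangle$.

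Put $\mathfrak g_-=\mathfrak g\otimes t^{-1}\mathbb C[t^{-1}]$ and $x[-m]=x\otimes t^{-m}$. The derivation $\partial_t\,x[-m]=-m\,x[-m-1]$ acts on the Poisson algebra $S(\mathfrak g_-)$ and on $U(\mathfrak g_-)$. Let $\overline S_i$ be the image of $\Phi_i$ under $x\mapsto x[-1]$. Let $A\subset S(\mathfrak g_-)$ be the subalgebra generated by all $\partial_t^n\overline S_i$.

By [FF, FFR], there are elements $S_i\in U(\mathfrak g_-)^{\mathfrak g}$ with Poincaré–Birkhoff–Witt (PBW) symbols $\overline S_i$ such that the $\partial_t^nS_i$ generate a commutative algebra $\mathcal A$. Here $S_1=\sum_a x_a[-1]^2$ for an orthonormal basis $(x_a)$ of $\mathfrak g$. As in [R], this existence statement is the starting point: it defines the algebra $\mathcal A$ that the theorem is about.

**Theorem 1** (Rybnikov [R]).

1. *The Poisson centralizer of $\overline S_1$ in $S(\mathfrak g_-)$ is $A$. In particular, $A$ is a maximal Poisson-commutative subalgebra.*
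2. *The centralizer of $S_1$ in $U(\mathfrak g_-)$ is $\mathcal A$.*
3. *Every commutative subalgebra $\tilde{\mathcal A}\subset U(\mathfrak g_-)^{\mathfrak g}$ with $\operatorname{gr}\tilde{\mathcal A}=A$ equals $\mathcal A$.*

### Previous work

The simplest earlier proof known to me is the original one in [R]. Later papers such as [L, PY] quote the result, and Ilin and Rybnikov [IR] prove an analogous uniqueness theorem in $U(\mathfrak g[t])$.

Parts (2) and (3) follow formally from (1). The proof of (1) in [R] has five stages:

- Kostant's slice theorem for a principal $\mathfrak{sl}_2$-triple is extended to $\mathfrak g_-$.
- From this, $A$ is shown to be algebraically closed in $S(\mathfrak g_-)$.
- For a Cartan subalgebra $\mathfrak h$, Chevalley's restriction theorem is used to show that $S(\mathfrak h_-)$ is algebraic over the image of $A$. A hypothetical counterexample can then be moved into the kernel of the restriction.
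- A one-parameter family of Poisson automorphisms degenerates $\overline S_1$ to a linear element $h[-1]$.
- The centralizer of $h[-1]$ is computed with a monomial order.

### What is new

We prove Theorem 1 in full without any of these five stages. In their place is one identity, (5) below, and an induction that writes any element of the centralizer as a polynomial in the generators of $A$.

The induction uses one classical lemma about $\mathfrak g$ itself, whose short proof we include. So the proof of (1) needs only basic facts about semisimple Lie algebras and the existence of the $\Phi_i$, which the statement already requires. It uses neither Kostant's theorems nor the description of invariants of current algebras in [RT].

The proof of Theorem 1 occupies Sections 2 and 3. Section 4, which is not needed for it, applies the same induction to obtain a stronger statement that appears to be new.

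**Theorem 2.** *Let $\mathfrak g$ be simple. Every non-constant element of $A$ has Poisson centralizer $A$ in $S(\mathfrak g_-)$. Every non-scalar element of $\mathcal A$ has centralizer $\mathcal A$ in $U(\mathfrak g_-)$.*

## 2. Standard preliminaries

### Gradients of invariants

Let $v_i=\nabla\Phi_i:\mathfrak g\to\mathfrak g$. Invariance of $\Phi_i$ means that $[x,v_i(x)]=0$. A generic $x\in\mathfrak g$ is semisimple, and its centralizer $\mathfrak g^x$ has dimension $l$. Algebraically independent functions have generically independent differentials. Hence, for generic $x$,

$$
v_1(x),\dots,v_l(x)\ \text{ is a basis of }\ \mathfrak g^x,\qquad \mathfrak g^x\cap[x,\mathfrak g]=0. \tag{1}
$$

The next lemma is a well-known consequence of Kostant's results [Ko]; compare [D]. The direct proof below uses the absence of characters of $G$, an idea found in [Kn, JS].

**Lemma.** *Every polynomial map $Y:\mathfrak g\to\mathfrak g$ with $[x,Y(x)]=0$ has the form $\sum_i c_iv_i$ for unique polynomials $c_i$.*

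*Proof.* By (1) and Cramer's rule, $Y=\sum c_iv_i$ for unique rational functions $c_i$. They are regular outside the proper closed set $\Sigma$ where the $v_i$ are linearly dependent. So it suffices to show that $\Sigma$ contains no hypersurface.

Suppose that $\{p=0\}\subset\Sigma$ with $p$ irreducible. The group $G$ preserves $\Sigma$, is connected, and has no nontrivial characters. Hence $p$ is invariant, say $p=q(\Phi_1,\dots,\Phi_l)$. Choose $j$ such that $q$ involves its $j$-th variable. If a polynomial $r(\Phi_1,\dots,\Phi_l)$ is divisible by $p$, the quotient is invariant, so $q$ divides $r$. Therefore the $\Phi_i$ with $i\ne j$ remain algebraically independent on $\{p=0\}$.

At a generic point of this hypersurface, their differentials are thus independent on the tangent space, while $\mathrm dp$ is nonzero and vanishes on that space. This gives $l$ independent covectors in the span of $\mathrm d\Phi_1,\dots,\mathrm d\Phi_l$ at a point of $\Sigma$, a contradiction. $\square$

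### Coordinates

Regard $P=S(\mathfrak g_-)$ as the ring of polynomials in vector variables $X_0,X_1,\ldots\in\mathfrak g$, by setting $x[-k-1]=\langle x,X_k\rangle$. Let $P_n$ be the subring of polynomials in $X_0,\dots,X_n$. Let $\nabla_kF\in\mathfrak g\otimes P$ be the gradient of $F$ in $X_k$. The Poisson bracket is

$$
\{H,F\}=\sum_{j,k\ge0}\big\langle[\nabla_jH,\nabla_kF],\,X_{j+k+1}\big\rangle, \tag{2}
$$

since both sides are biderivations that agree on generators.

Put $X(z)=\sum_k X_kz^k$ and expand $\Phi_i(X(z))=\sum_n\Phi_{i,n}z^n$, as in [RT, R]. By Taylor's formula, $\Phi_{i,n}=(-\partial_t)^n\overline S_i/n!$, so the $\Phi_{i,n}$ generate $A$. Also

$$
\Phi_{i,n}\in\langle v_i(X_0),X_n\rangle+P_{n-1}\qquad(n\ge1). \tag{3}
$$

The algebra $A$ is Poisson-commutative, because (2) and $[x,v_i(x)]=0$ give

$$
(z-w)\{\Phi_i(X(z)),\Phi_j(X(w))\}=\big\langle[v_i(X(z)),v_j(X(w))],\,X(z)-X(w)\big\rangle=0 .
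$$

## 3. Proof of Theorem 1

Let $D=\frac12\{\overline S_1,\,\cdot\,\}$. This derivation kills $A$. Since $\overline S_1=\langle X_0,X_0\rangle$, formula (2) gives

$$
DF=\sum_{k\ge0}\big\langle[X_0,\nabla_kF],\,X_{k+1}\big\rangle. \tag{4}
$$

Let $D$ act on $\mathfrak g\otimes P$ coordinatewise. Differentiating (4) in $X_k$ by the product rule yields

$$
\nabla_k(DF)=D(\nabla_kF)+[X_0,\nabla_{k-1}F]\qquad(k\ge1). \tag{5}
$$

### Part (1)

Let $F\in P_n$ be nonzero, of degree $d$ in $X_n$, with $DF=0$. We show that $F\in A$ by induction on $n$ and, for fixed $n$, on $d$.

**Step 1: expand the last gradient.** Identity (5) with $k=n+1$ gives

$$
[X_0,\nabla_nF]=0 .
$$

If $n=0$, this says that $F$ is an invariant polynomial in $X_0$, so $F\in A$. If $n\ge1$ and $d=0$, then $F\in P_{n-1}$ and the induction hypothesis applies. So let $n,d\ge1$. Expand $\nabla_nF$ in monomials in the coordinates of $X_1,\dots,X_n$, and apply the Lemma to each coefficient. Together with (3), this gives

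$$
\nabla_nF=\sum_i c_i\,v_i(X_0)=\sum_i c_i\,\nabla_n\Phi_{i,n}, \tag{6}
$$

where each $c_i\in P_n$ has degree less than $d$ in $X_n$.

**Step 2: the coefficients lie in $A$.** Apply $D$ to (6), and use (5) with $k=n$ for $F$ and for each $\Phi_{i,n}$. All of these are killed by $D$, so

$$
\sum_i (Dc_i)\,v_i(X_0)=\Big[X_0,\ \sum_i c_i\nabla_{n-1}\Phi_{i,n}-\nabla_{n-1}F\Big].
$$

The left side takes values in $\mathfrak g^{X_0}$ and the right side in $[X_0,\mathfrak g]$. By (1), each $Dc_i$ vanishes for generic $X_0$, hence identically. By induction, $c_i\in A$.

**Step 3: lower the degree.** By (3) and (6), the sum $\sum_i c_i\Phi_{i,n}$ agrees with $\langle\nabla_nF,X_n\rangle$ up to terms of degree less than $d$ in $X_n$. By Euler's formula, so does $d\cdot F$. Therefore

$$
F-\frac1d\sum_i c_i\,\Phi_{i,n}\ \in P_n
$$

has degree less than $d$ in $X_n$. It is killed by $D$, so it lies in $A$ by induction. Hence $F\in A$.

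Thus $\ker D=A$. Any Poisson-commutative subalgebra containing $A$ centralizes $\overline S_1$, so it equals $A$. $\square$

### Parts (2) and (3)

These deductions are the same as in [R]. We use two standard facts. Commuting elements of $U(\mathfrak g_-)$ have Poisson-commuting symbols. Nested subspaces of $U(\mathfrak g_-)$ with the same associated graded are equal, by induction on PBW degree.

Let $Z$ be the centralizer of $S_1$. Then $\mathcal A\subset Z$, and part (1) gives

$$
A\subset\operatorname{gr}\mathcal A\subset\operatorname{gr}Z\subset A .
$$

Hence $Z=\mathcal A$ and $\operatorname{gr}\mathcal A=A$. This proves (2).

For (3), choose $T\in\tilde{\mathcal A}$ with symbol $\overline S_1$. Then $T-S_1$ is a $\mathfrak g$-invariant element of $\mathbb C\oplus\mathfrak g_-$. It is a scalar, because $\mathfrak g$ has trivial center. So $\tilde{\mathcal A}$ commutes with $S_1$, and $\tilde{\mathcal A}\subset\mathcal A$ by part (2). Both algebras have associated graded $A$, so they are equal. This completes the proof of Theorem 1. $\square$

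## 4. A further consequence: proof of Theorem 2

The induction works under a weaker hypothesis than $DF=0$.

**Proposition.** *Let $B_n=\{F\in P: D^jF\in P_n\text{ for all }j\ge0\}$. Then $B_n\subset A$.*

*Proof.* The set $B_n$ is a $D$-stable subalgebra of $P_n$ containing the $\Phi_{i,n}$. Let $F\in B_n$. We again use induction on $n$ and on the degree $d$ of $F$ in $X_n$.

Neither $F$ nor $DF$ involves $X_{n+1}$, so (5) gives $[X_0,\nabla_nF]=0$. This settles the case $n=0$. For $n\ge1$ it gives the expansion (6), with uniquely determined coefficients $c_i(F)\in P_n$. The calculation of Step 2, now keeping the term $\nabla_n(DF)$, gives

$$
\sum_i\big(Dc_i(F)-c_i(DF)\big)\,v_i(X_0)\in[X_0,\mathfrak g\otimes P].
$$

By (1), $Dc_i(F)=c_i(DF)$. Hence $D^jc_i(F)=c_i(D^jF)\in P_n$ for all $j$, so $c_i(F)\in B_n$.

If $d=0$, then all $c_i(F)$ vanish, and so do all $c_i(D^jF)$. Then $F\in B_{n-1}\subset A$. If $d\ge1$, then $c_i(F)$ and $F-\frac1d\sum_i c_i(F)\Phi_{i,n}$ lie in $B_n$ and have degree less than $d$ in $X_n$, as in Step 3. By induction they lie in $A$, and hence so does $F$. $\square$

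*Proof of Theorem 2.* Let $H\in A$ be non-constant. Let $m$ be the largest index with $N:=\nabla_mH\ne0$. The map $N:\mathfrak g^{m+1}\to\mathfrak g$ is $G$-equivariant, and $[X_0,N]=0$ by Step 1.

We claim that $\mathfrak g^{N}=\mathfrak g^{X_0}$ on a dense subset of $\mathfrak g^{m+1}$. Fix a Cartan subalgebra $\mathfrak h$ and put $E=\mathfrak h\times\mathfrak g^m$. Since $G\cdot E$ is dense, $N|_E\neq0$. Since $[X_0,N]=0$ and a generic element of $\mathfrak h$ has centralizer $\mathfrak h$, we have $N(E)\subset\mathfrak h$. By equivariance, the span of $N(E)$ is stable under the Weyl group. As $\mathfrak g$ is simple, this span is all of $\mathfrak h$, so no root vanishes identically on $N(E)$. At a generic point of $E$, both $X_0$ and $N$ therefore have centralizer $\mathfrak h$. Translating by $G$ proves the claim.

Now let $F\in P_n$ satisfy $\{H,F\}=0$. The only term of (2) that involves $X_{m+n+1}$ is $\langle[N,\nabla_nF],X_{m+n+1}\rangle$, so $[N,\nabla_nF]=0$. By the claim, $[X_0,\nabla_nF]=0$, and then (4) shows that $DF\in P_n$. Moreover $\{H,DF\}=0$, by the Jacobi identity and $DH=0$. Repeating the argument gives $F\in B_n$, so $F\in A$ by the Proposition. Since $A$ is Poisson-commutative, the Poisson centralizer of $H$ is exactly $A$.

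Finally, a non-scalar element of $\mathcal A$ has a non-constant symbol in $\operatorname{gr}\mathcal A=A$. Its centralizer $Z$ therefore satisfies $\mathcal A\subset Z$ and $\operatorname{gr}Z\subset A$. Hence $Z=\mathcal A$. $\square$

Simplicity is needed in Theorem 2. If $\mathfrak g=\mathfrak g'\oplus\mathfrak g''$, the quadratic element of $\mathfrak g'$ commutes with all of $\mathfrak g''_-$.
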